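\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\Ch{\widehat{\mathbf{C}}}
\def\D{\mathbf{D}}
\def\M{\mathbf{M}}
\def\AA{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\KK{\mathcal{K}}
\def\PP{\mathcal{P}}
\def\RR{\mathcal{R}}
\def\ol{\overline}
\newcommand{\dbas}{{\circ\!\circ}}

\begin{document}

\title{Cubic Newton maps as matings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aspenberg and Roesch proved that a family of renormalizable cubic polynomials with a fixed critical point can be mated with the double basilica, and that the matings are Newton maps. We give a short proof of their theorem. It uses neither Yoccoz's theorem on puzzles, nor Thurston's theorem, nor any description of the parameter plane of Newton maps.
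\end{abstract}

\maketitle

\section{Introduction}

Mating, a construction due to Douady \cite{Do}, sews together the filled Julia sets of two polynomials of the same degree and asks whether the resulting dynamical system is a rational map. For post-critically finite polynomials, Thurston's theorem reduces the question to topology. In this way Rees, Tan Lei and Shishikura settled the quadratic case \cite{TL2,Shi}, and Tan Lei \cite{TL}, building on Head's thesis \cite{He}, described the post-critically finite cubic Newton maps by matings and captures. She conjectured that the description holds throughout the cubic Newton family. Outside the post-critically finite and hyperbolic cases, matings have had to be built one family at a time; see for instance \cite{YZ,AY}.

Aspenberg and Roesch \cite{AR} proved a renormalizable case of Tan Lei's conjecture, Theorem~\ref{main} below. Theirs is the only proof we know of. It takes the Newton map from Roesch's parapuzzle description of the Newton parameter plane \cite{Ro0,Ro2}, codes the points of three dynamical planes by ternary sequences, and compares the three codings. That a sequence determines a single point is deduced from the Yoccoz puzzle theorems of \cite{Ro3,Ro4,DR}.

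We replace these ingredients by two observations. The first concerns a Jordan curve made of four internal rays. The itinerary of the free critical point with respect to this curve must be the binary expansion of a periodic angle, so it has no long constant block. This yields both a quadratic-like restriction and the compactness of the relevant set of Newton maps. The openness of straightening then provides the map we need.

The second is that the free critical orbit is confined to the small Julia sets. So the tiles cut out by an invariant tree shrink, by the classical shrinking lemma. Successive lifts of one homeomorphism then converge to a semi-conjugacy from the formal mating to the Newton map. Since homeomorphisms preserve the adjacency of tiles, we can read off the fibers of the limit without first finding out which rays land together.

Several ideas are borrowed. Cutting the sphere along an invariant set that contains the small Julia sets, and following the pieces along them in straightening coordinates, comes from \cite{AR}. The limit of lifts is the method of Rees and Shishikura \cite{Shi}, and we handle tiles as in \cite{BM}. The tripod and the curve go back to \cite{He,TL}, and preimages of the tripod are used to find renormalizations in \cite{DLSS}. Inou and Kiwi \cite{IK} use compactness and openness to show that straightening maps of polynomials are onto. Lemma~\ref{nonempty} uses the wringing deformation of \cite{BH}; a more precise form of its first step is in \cite[\S3]{RWY}.

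\subsection{Definition of mating}
Let $f$ and $g$ be monic cubic polynomials with connected and locally connected Julia sets, and let $K(f)$, $K(g)$ be their filled Julia sets. Add a circle at infinity to each dynamical plane, and glue the point of angle $\theta$ for $f$ to the point of angle $-\theta$ for $g$. We obtain an oriented sphere $S^2$ containing both planes, on which $f$ and $g$ define a branched covering $F$, the {\it formal mating}. The external ray of angle $\theta$ of $f$ and the external ray of angle $-\theta$ of $g$ close up to an arc $L_\theta$ from $J(f)$ to $J(g)$. The {\it ray equivalence} $\sim_r$ is the smallest equivalence relation on $S^2$ for which each $L_\theta$ lies in one class. We use the definition of \cite{YZ,AR}.

\begin{dfn}\label{d:mating}
A rational map $N$ is a {\it conformal mating} of $f$ and $g$ if there is a continuous surjection $\psi\colon K(f)\sqcup K(g)\to\Ch$, conformal on the interior, such that $N\circ\psi=\psi\circ F$ and
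\[ \psi(x)=\psi(y)\iff x\sim_r y. \]
\end{dfn}

\subsection{Statement of results}
The {\it double basilica} is $f_\dbas(z)=z(z^2+\frac32)$. Its partners are taken from the family $f_a(z)=z^2(z+\frac{3a}2)$, whose critical points are $0$ and $-a$. Let $A$ be the immediate basin of $0$, and let $\HH_0$ be the hyperbolic component containing $a=0$. Write $Q_c(z)=z^2+c$, and let $\M$ be the Mandelbrot set. Denote by $RC$ the union of the copies of $\M$ attached to $\HH_0$, apart from the two copies containing $\pm4i/3$.

We use $RC$ only through the dynamical description of these copies (\cite{Ro3}, recalled in \cite[\S3.2]{AR}), which the reader may take as the definition. For $a\in RC$ the set $K(f_a)$ is connected, and there is an angle $t$, of exact period $k\ge2$ under doubling, with the following property.
\begin{itemize}
\item[$(*)$] The map $f_a^k$ has a quadratic-like restriction with connected filled Julia set $K\ni-a$, and $K\cap\ol A$ is a single point, the landing point of the internal ray of angle $t$.
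\end{itemize}
The two excluded copies correspond to $t=0$.

\begin{thm}[Aspenberg--Roesch]\label{main}
Let $a\in RC$ and suppose that $J(f_a)$ is locally connected. Then $f_a$ and $f_\dbas$ have a conformal mating which is a cubic Newton map.
\end{thm}

This is the main theorem of \cite{AR}. That paper has a second theorem, about the parameters of $\partial\HH_0$. Its non-renormalizable case is not treated here.

\section{Dynamical planes}

We fix an angle $t$ of exact period $k\ge2$ under doubling. We shall often use that
\begin{equation}\label{words}
\begin{gathered}
\text{the first $k$ binary digits of the angles $t,2t,\dots,2^{k-1}t$}\\
\text{form $k$ distinct words, none of which is $0^k$ or $1^k$.}
\end{gathered}
\end{equation}

\subsection{Preliminaries}
Let $r$ be a simple critical fixed point, with B\"ottcher coordinate $\phi$. Either $\phi$ extends to an isomorphism from the immediate basin onto $\D$, or $\phi^{-1}$ extends to a maximal disk of radius less than $1$, whose image has a critical point on its boundary \cite[\S9]{Mi}. The {\it internal ray} of angle $\theta$ is the gradient line of $|\phi|$ that leaves $r$ with argument $2\pi\theta$; it does not include $r$. It is {\it regular} if it meets no critical point and no iterated preimage of one. Besides Carath\'eodory's theorem and the measurable Riemann mapping theorem, we use three classical facts.

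\begin{fact}[{\cite[\S18]{Mi}, \cite[Appendix B]{GM}}]\label{rays}
A regular periodic ray lands at a repelling or parabolic point, whose period divides that of the ray. If the point is repelling, the closed ray moves holomorphically when the map is perturbed holomorphically near the closure of the orbit of the ray.
\end{fact}

This is usually stated for external rays, and the proof for internal rays is the same. We always extend a holomorphic motion to the whole sphere, after shrinking the parameter disk \cite{ST}.

\begin{fact}[{\cite[Theorems 1, 2 and 4]{DH}}]\label{straight}
A quadratic-like map with connected filled Julia set is hybrid equivalent to $Q_c$ for a unique $c\in\M$. For an analytic family of quadratic-like maps over a disk $W$, with connectedness locus $M_W$, the resulting map $\chi\colon M_W\to\M$ is continuous. Either $M_W=W$ and $\chi$ is constant, or $\chi$ is open and has discrete fibers.
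\end{fact}

\begin{fact}[{Shrinking lemma, \cite[\S11.1]{LM}}]\label{shrink}
Let $G$ be a rational map of degree at least $2$. Let $\Delta$ be a closed Jordan disk, disjoint from the closure of the post-critical set and not contained in a rotation domain. Then the largest spherical diameter of a component of $G^{-n}(\Delta)$ tends to $0$.
\end{fact}

\subsection{Tripods}
The formal mating and the Newton maps have the following structure in common.

\begin{dfn}
A {\it tripod map} is an orientation preserving branched covering $G$ of degree $3$ of the sphere, with four distinct critical points $r_1,r_2,r_3,\omega$, together with a tree $\Gamma=\ell_1\cup\ell_2\cup\ell_3$ such that:
\begin{itemize}
\item the {\it leg} $\ell_i$ is an arc from $r_i$ to a point $o$, two legs meet only at $o$, and $G$ maps each leg homeomorphically onto itself, fixing its ends;
\item near $r_i$ the map $G$ is holomorphic and $\Gamma$ is the closed internal ray of angle $0$;
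\item $G(\omega)\notin\Gamma$.
\end{itemize}
We write $\phi_i$ and $R_i(\theta)$ for the B\"ottcher coordinate and the rays at $r_i$.
\end{dfn}

The point $o$ is not a critical value, so it has two preimages besides itself. The second lift of $\ell_i$ from $r_i$ is an arc $\ell_i'$ which starts along $R_i(1/2)$ and ends at one of these two points. Call that point $p_i$.

\begin{lem}\label{monodromy}
The monodromy of $G$ on $G^{-1}(o)$ is determined by the loops that follow $\ell_i$ and turn around $r_i$, and these act as the transpositions $(o\;p_i)$. Exactly two of the $p_i$ coincide. If $p_1=p_2$, then $\omega$ and $r_3$ lie on the same side of the Jordan curve
\[ C=\ell_1\cup\ell_1'\cup\ell_2'\cup\ell_2. \]
\end{lem}

\begin{proof}
The complement of $\Gamma$ is a disk containing one critical value. So the three loops generate the fundamental group of the complement of the critical values. The monodromy is transitive, so the $p_i$ are not all equal.

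The preimage of the same disk has two components: one of degree $2$, which contains $\omega$, and one of degree $1$. Since $C\subset G^{-1}(\Gamma)$, there is one on each side of $C$. As $G$ is two-to-one near $r_3$, the component of degree $2$ is on the side of $r_3$.
\end{proof}

We call $G$ {\it normalized} if $p_1=p_2$. In that case, give the label $0$ to the side of $C$ into which the rays $R_1(\theta)$, $0<\theta<1/2$, start, and the label $1$ to the other side. The {\it itinerary of length $n$} of a point $z\notin G^{-n}(\Gamma)$ is the list of labels of $z,\dots,G^{n-1}(z)$. It depends only on the component of the complement of $G^{-n}(\Gamma)$ that contains $z$. A regular ray of non-dyadic angle misses all the sets $G^{-n}(\Gamma)$, as one sees by iterating a common point until it is close to $r_i$. The itinerary of such a ray $R_1(\theta)$ is the binary expansion of $\theta$.

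\begin{lem}\label{near}
Every point of $\Gamma\setminus\{r_1,r_2\}$ has a neighborhood in which the only possible itineraries of length $k$ are $0^k$ and $1^k$.
\end{lem}

\begin{proof}
The set $\ell_3\setminus\{o\}$ is invariant and lies on one side of $C$. Along the open arc $(\ell_1\cup\ell_2)\setminus\{r_1,r_2\}$ of $C$, the map $G$ is an orientation preserving local homeomorphism. It maps this arc to itself and preserves its direction, so near the arc it preserves each side of $C$.
\end{proof}

\begin{dfn}
Let $c\in\M$. A normalized tripod map $G$ is {\it of type $(t,c)$} if $G^k$ has a quadratic-like restriction, hybrid equivalent to $Q_c$, whose filled Julia set $K$ contains $\omega$, misses $\Gamma$, and contains the landing point of $R_1(t)$.
\end{dfn}

Here $K$ is compact, invariant under $G^k$ and contains no $r_i$. So $\omega$ is not attracted by any $r_i$, and all the rays are regular.

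\subsection{The double basilica and the cubic family}
Let $a$ be as in Theorem~\ref{main}, with angle $t$. From now on $f=f_a$, $g=f_\dbas$, and $F$ is their formal mating. Let $Q_c$ be the straightening of the restriction in $(*)$.

\begin{lem}\label{formal}
The map $F$ is a tripod map of type $(t,c)$.
\end{lem}

\begin{proof}
Take $r_1=0$ and $\omega=-a$ in the plane of $f$. In the plane of $g$ take $o=0$ and $r_2,r_3=\pm i/\sqrt2$, and let $\ell_2,\ell_3$ be the segments from these points to $o$. The two real half-lines are the external rays of angles $0$ and $1/2$ of $g$, and they land at $o$.

The ray $R_1(0)$ lands at a repelling or parabolic fixed point of $f$. A finite, non-empty set of external rays lands there \cite[\S18]{Mi}. The map $f$ fixes $R_1(0)$ and preserves the cyclic order of all these rays, so it fixes each of them. Choose one, of angle $\theta_0\in\{0,1/2\}$, and put $\ell_1=\ol{R_1(0)}\cup L_{\theta_0}$.

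Distinct internal rays of a polynomial land at distinct points, by the maximum principle. So $(*)$ shows that $K$ misses $\Gamma$. Since $F^k(\omega)\in K$ and $\Gamma$ is invariant, $F(\omega)\notin\Gamma$. Finally $p_2,p_3=\pm i\sqrt{3/2}$ are distinct. By Lemma~\ref{monodromy}, $F$ is normalized, possibly after exchanging $r_2$ and $r_3$.
\end{proof}

The next lemma is known \cite{BO,DR}, and we include a proof.

\begin{lem}\label{lc}
The Julia set of $Q_c$ is locally connected.
\end{lem}

\begin{proof}
It is homeomorphic to the continuum $\partial K\subset J(f)$. If it is not locally connected, $\partial K$ contains infinitely many disjoint continua of diameter at least some $\varepsilon>0$ \cite[I.12]{Wh}. In each of them pick three points at mutual distances at least $\varepsilon/2$, and pick an external angle of $f$ for each point. The three angles span a triangle inscribed in the unit circle. The landing point of a ray is a uniformly continuous function of its angle, so the areas of these triangles are bounded below. But pairs of rays that land on disjoint continua are unlinked, so the triangles are disjoint. This is impossible.
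\end{proof}

\subsection{Cubic Newton maps}
For $\mu\in\Lambda=\C\setminus\{0,1\}$, let $N_\mu(z)=z-P(z)/P'(z)$, where $P(z)=z(z-1)(z-\mu)$. Its critical points are the roots $r_1=0$, $r_2=1$, $r_3=\mu$ and their mean $\omega$. Its only other fixed point is $o=\infty$, which is repelling. If $\omega$ is not a root and the three rays $R_i(0)$ are regular, they land at $\infty$, and we take their closures as legs. Then $N_\mu$ is a tripod map provided that $N_\mu(\omega)\notin\Gamma$.

Conversely, a cubic rational map $N$ with three finite critical fixed points $r_i$ and a fourth fixed point at $\infty$ is a Newton map. Indeed, comparing poles gives $1/(z-N(z))=\sum 1/(z-r_i)$.

\section{The Newton parameter plane}

\begin{prop}\label{exists}
For every $c\in\M$ there is a cubic Newton map of type $(t,c)$.
\end{prop}

Let $\AA\subset\Lambda$ be the set of parameters for which $N=N_\mu$ is a normalized tripod map and, for every $n$,
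\begin{equation}\label{cond}
\text{$\omega$ and the germ of $R_1(t)$ at $r_1$ lie in one component of $\Ch\setminus N^{-n}(\Gamma)$.}
\end{equation}
For these maps the itinerary of $\omega$ is the binary expansion of $t$. Let $\RR\subset\AA$ be the subset where $\omega$ is not attracted by a root. A Newton map of type $(t,c)$ has its parameter in $\RR$, because $K\cup R_1(t)$ is connected and misses every $N^{-n}(\Gamma)$. We show that $\RR$ is compact and non-empty, and that it is locally the connectedness locus of a quadratic-like family.

\begin{lem}\label{compact}
Every sequence in $\AA$ has a subsequence that converges in $\Lambda$. If $\omega$ is not attracted by a root at the limit parameter, this parameter belongs to $\RR$. In particular, $\RR$ is compact.
\end{lem}

\begin{proof}
Suppose that a sequence in $\AA$ leaves every compact subset of $\Lambda$. After extraction and affine changes of coordinate, two roots $r_i,r_j$ are at $0,1$, while the third root and $\omega$ tend to $\infty$. The maps converge, locally uniformly on $\C$, to $z^2/(2z-1)$. For this map $\phi_i=1/\phi_j=z/(z-1)$. Hence, for periodic $\theta\ne0$, the rays $R_i(\theta)$ and $R_j(-\theta)$ land at the same repelling point, and close up to an arc $\alpha_\theta\subset\C$ from $r_i$ to $r_j$. By Fact~\ref{rays}, any finite number of these arcs persist far along the sequence and stay bounded. Apart from their ends, they miss all preimages of $\Gamma$.

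Suppose that one of the two roots is $r_3$, say $j=3$. Then $\alpha_{1/3}$ and $\alpha_{2/3}$ leave $r_i$ on opposite sides of $C$, and both reach $r_3\notin C$ without meeting $C$ again. This is absurd.

So we may take $i=1$ and $j=2$. Let $\tau=1/(2^{k+1}-1)$. Then $\tau<t<1-\tau$, and the expansions of $\tau$ and $-\tau$ begin with $0^k$ and $1^k$. The ray $R_1(0)$ goes to $\infty$ without meeting the Jordan curve $\alpha_\tau\cup\alpha_{-\tau}$, so the germ of $R_1(t)$ is inside this curve. By \eqref{words}, the component of $\Ch\setminus N^{-k}(\Gamma)$ containing this germ misses the curve. By \eqref{cond}, $\omega$ is inside too. This contradicts $\omega\to\infty$ and proves the first assertion.

Now let $\mu_*\in\Lambda$ be a limit of parameters of $\AA$, at which $\omega$ is not attracted by a root. By Fact~\ref{rays}, $\Gamma$ moves holomorphically near $\mu_*$. The nearby maps are injective on a fixed neighborhood of $\infty$. So, on a smaller fixed neighborhood, $N^{-1}(\Gamma)$ coincides with $\Gamma$ and $C$ coincides with $\ell_1\cup\ell_2$. The neighborhood of $\infty$ in Lemma~\ref{near} can therefore be taken to be the same for all $\mu\in\AA$ near $\mu_*$. For these parameters it contains no iterate of $\omega$, by \eqref{words}. Hence no iterate of $\omega$ equals $\infty$ at $\mu_*$, and the orbit of $\omega$ misses $\Gamma$. Pulling back, each $N^{-n}(\Gamma)$ moves holomorphically near $\mu_*$, and does not meet $\omega$. So the conditions $p_1=p_2$ and \eqref{cond} pass to the limit.

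The last assertion follows, since attraction by a root is an open condition.
\end{proof}

\begin{lem}\label{nonempty}
The set $\RR$ is not empty.
\end{lem}

\begin{proof}
For $\mu=-1$ the map is $2z^3/(3z^2-1)$ and $\omega=r_1$. The rays $R_2(1/2)$ and $R_3(1/2)$ are real intervals, which land at the two poles $\pm1/\sqrt3$. Fix $\mu\ne-1$ close to $-1$. These rays still land at distinct poles, and $\omega\neq r_1$ is in the immediate basin of $r_1$. So $\omega$ lies on the boundary of the maximal B\"ottcher disk, with a coordinate $w_0$ such that $0<|w_0|<1$.

For $\operatorname{Re}u>0$, the quasiconformal map $l_u(z)=z|z|^{u-1}$ commutes with $z\mapsto z^2$. Pull back the standard complex structure by $l_u\circ\phi_1$, spread it over the basin of $r_1$ by the dynamics, keep the standard structure elsewhere, and integrate. We get a cubic Newton map for which the coordinate of $\omega$ is $l_u(w_0)$. This number takes every value in $\D\setminus\{0\}$.

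So for each $s\in(0,1)$ there is a Newton map for which $R_1(t)$ reaches $\omega$ at $|\phi_1|=s$. The forward images of the segment $(r_1,\omega]$ of this ray lie in the B\"ottcher disk, on rays of non-zero angle. Hence the rays of angle $0$ are regular, we have a tripod map, and the segment misses all preimages of $\Gamma$. As $p_2\ne p_3$, the map is normalized, possibly after exchanging $r_2$ and $r_3$. This gives a parameter $\mu_s\in\AA$.

By Lemma~\ref{compact}, $\mu_s$ accumulates at some $\mu_*\in\Lambda$ as $s\to1$. Suppose that $\omega$ is attracted by a root at $\mu_*$. This root must be $r_1=0$. Then there are $m$ and $b$ such that all nearby maps send $\omega$, in $m$ steps, into the disk $|z|<1/(2b)$, and satisfy $|N(z)|\le b|z|^2$ on it. On this disk $|\phi_1(z)|=\lim|N^n(z)|^{1/2^n}\le1/2$. So $s^{2^m}\le1/2$ for values of $s$ tending to $1$, which is false. Therefore $\mu_*\in\RR$.
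\end{proof}

For $\mu$ in or near $\RR$, let $D_i=\phi_i^{-1}(\{|z|\le1/2\})$ and $\widehat\Gamma=\Gamma\cup D_1\cup D_2\cup D_3$. A {\it piece} of depth $n$ is a component of $\Ch\setminus N^{-n}(\widehat\Gamma)$. Let $P_n$ be the piece of depth $n$ containing $\omega$.

\begin{lem}\label{family}
Every $\mu_0\in\RR$ has a disk neighborhood $W$ over which $N_\mu^k\colon P_{2k}\to P_k$ is an analytic family of quadratic-like maps, with connectedness locus $\RR\cap W$. For $\mu$ in this locus, $N_\mu$ is of type $(t,\chi(\mu))$.
\end{lem}

\begin{proof}
First let $\mu\in\RR$. The disk $P_0$ contains only one critical value of $N$, so by induction all pieces are disks. Each component of $\Ch\setminus N^{-n}(\Gamma)$ is a branched covering of the disk $\Ch\setminus\Gamma$, with all its critical values in the smaller disk $P_0$. So it contains exactly one piece of depth $n$. By \eqref{cond}, $P_n$ contains a tail of $R_1(t)$, and therefore $N^k(P_{n+k})=P_n$. For $0<j<k$ the piece $N^j(P_{2k})$ has depth greater than $k$ and contains a tail of $R_1(2^jt)$. By \eqref{words} it does not contain $\omega$. Hence $N^k\colon P_{2k}\to P_k$ is proper of degree $2$.

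The closure of $P_k$ misses the disks $D_i$, since $N$ maps each of them into its interior. It misses the rest of $\Gamma$ by Lemma~\ref{near} and \eqref{words}. Thus $\ol{P_k}\subset P_0$, and pulling back gives $\ol{P_{2k}}\subset P_k$. So the map is quadratic-like. Its filled Julia set is connected, since $N^{jk}(\omega)\in N^{jk}(P_{(j+2)k})=P_{2k}$ for all $j$.

Over a small disk $W$ around $\mu_0$, the set $N^{-2k}(\widehat\Gamma)$ moves holomorphically and does not meet $\omega$. So the maps remain normalized tripod maps, and we have an analytic family of quadratic-like maps. We have just seen that its connectedness locus contains $\RR\cap W$.

Conversely, let $\mu\in W$ have a connected small filled Julia set $K$. Then $\omega\in K\subset P_0$, so $\omega$ is not attracted by a root. The part of $R_1(t)$ outside $N^{-2k}(D_1)$ lies in a single piece of depth $2k$. By continuity from $\mu_0$, this piece is $P_{2k}$. The landing point is then a fixed point of $N^k$ in $\ol{P_{2k}}$, so it belongs to $K$. Hence $N_\mu$ is of type $(t,\chi(\mu))$, and $\mu\in\RR$.
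\end{proof}

\begin{proof}[Proof of Proposition~\ref{exists}]
Lemma~\ref{family} and Fact~\ref{straight} give a continuous map $\chi\colon\RR\to\M$. Consider the set of parameters having a neighborhood in $\Lambda$ which lies in $\RR$ and on which $\chi$ is constant. It is open. By the alternative in Fact~\ref{straight} it is also closed in $\RR$, hence compact. Since $\Lambda$ is connected and not compact, this set is empty. So $\chi$ is an open map. Its image is open, compact and non-empty in the connected set $\M$, so it is all of $\M$.
\end{proof}

\section{Construction of the semi-conjugacy}

In this section and the next, $F$ is the formal mating of Lemma~\ref{formal}, and $N$ is any cubic Newton map of the same type $(t,c)$.

\subsection{Tiles}
Let $G$ be $F$ or $N$. For $j$ modulo $k$, put $K_j=G^j(K)$ and $S_j=R_1(2^jt)$. The set $K_j\cup S_j$ is connected and misses all preimages of $\Gamma$, so it has the itinerary of $2^jt$. By \eqref{words} these $k$ sets are disjoint. Put $\KK=\bigcup K_j$.

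Let $\xi_k$ be a hybrid conjugacy to $Q_c$, defined near $K_k=K$. For $1\le j<k$, the map $G^{k-j}$ is injective near $K_j$, because the first step $K\to K_1$ already accounts for the degree $2$. Use $\xi_j=\xi_k\circ G^{k-j}$ as a chart near $K_j$. In these charts $G$ is the identity from $K_j$ to $K_{j+1}$ for $1\le j<k$, and it is $Q_c$ from $K_k$ to $K_1$. In particular, $K_j$ is a component of $G^{-1}(K_{j+1})$.

Composing $\xi_j$ with the B\"ottcher map of $Q_c$ at infinity gives a coordinate $\zeta$, $|\zeta|>1$, just outside $K_j$. In it $G^k$ is $\zeta\mapsto\zeta^2$. The ray $S_j$ is invariant under $G^k$, so on its tail a suitable branch of $\log\zeta$ is doubled by $G^k$. Consequently
\begin{equation}\label{tail}
\log\zeta\to0\quad\text{along }S_j.
\end{equation}

With $D_i=\phi_i^{-1}(\{|z|\le1/2\})$ as before, set
\[
Z_G=D_1\cup D_2\cup D_3\cup\KK,\qquad T_G=Z_G\cup\Gamma\cup\bigcup_jS_j .
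\]
Thus $T_G$ is a finite tree in which some vertices have been replaced by full continua. It is forward invariant and contains the critical values. Let $\Omega_G$ be its complement. We also let $\Omega_f$ be the part of $\Omega_F$ in the plane of $f$ where the Green function of $K(f)$ is less than $1$, and define $\Omega_g$ likewise.

For each $G\in\{F,N,f,g\}$, the set $\Omega_G$ is a disk that contains no critical value, and $G^{-1}(\Omega_G)\subset\Omega_G$. Its boundary is locally connected, by Lemma~\ref{lc}. A {\it tile} of depth $n$ is the image of $\Omega_G$ under one of the $3^n$ inverse branches of $G^n$. Each tile of depth $n+1$ lies in a tile of depth $n$.

\begin{lem}\label{tiles}
For $G\in\{N,f,g\}$, the largest spherical diameter of a tile of depth $n$ tends to $0$.
\end{lem}

\begin{proof}
Let $\PP$ be the union of the fixed critical points and of $\KK$, where $\KK=\emptyset$ for $g$. It contains the closure of the post-critical set. The boundary of a rotation domain would lie in $\KK$, and the complement of $\KK$ is connected, so any rotation domain lies in $\KK$. Hence Fact~\ref{shrink} applies to every closed Jordan disk disjoint from $\PP$. Call such a disk {\it free}.

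Let $V_j$ be the closed disk around $K_j$ bounded by $|\zeta|=1+\delta$. The component of $G^{-1}(V_{j+1})$ containing $K_j$ lies in $V_j$. We take $\delta$ so small that all the other components are free.

By Carath\'eodory's theorem, $\Omega_G$ is a finite union of connected sets of arbitrarily small diameter. The fixed critical points are not in $\ol{\Omega_G}$. So we can write $\Omega_G$ as a finite union of connected sets $E$, each contained in a free disk or in some $V_j$. A tile is connected, so its diameter is at most the sum of the diameters of the corresponding pullbacks of these sets. It is therefore enough to show that the pullbacks of each $E$ shrink uniformly. If $E$ lies in a free disk, this is Fact~\ref{shrink}.

Let $E\subset V_j$, and let $E=E_0,E_1,\dots,E_n$ be successive pullbacks. Let $m\le n$ be the number of initial steps that follow the cycle $\KK$, that is, that use the components containing $K_{j-1},K_{j-2},\dots$ The set $E$ misses $S_j$, which crosses the annulus $V_j\setminus K_j$. By \eqref{tail}, $\log\zeta$ has a bounded branch on $E$. Every $k$ steps along the cycle divide $\log\zeta$ by $2$. So in the coordinate $\zeta$ the diameter of $E_m$ is $O(2^{-m/k})$. By Lemma~\ref{lc}, the inverse of this coordinate is uniformly continuous up to the unit circle. Hence the diameter of $E_m$ tends to $0$ uniformly as $m\to\infty$.

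If $m<n$, then $E_{m+1}$ lies in one of finitely many free disks. Given $\varepsilon>0$, Fact~\ref{shrink} provides $n_0$ such that $\operatorname{diam}E_n<\varepsilon$ whenever $n-m>n_0$. If instead $n-m\le n_0$ and $n$ is large, then $E_m$ is very small and $E_n$ is a connected pullback of it of order at most $n_0$. So again $\operatorname{diam}E_n<\varepsilon$.
\end{proof}

\subsection{Lifting homeomorphisms}
For $G=F$ or $N$, remove from the sphere the sets $K_j$ and the interiors of the $D_i$, and attach the circle $|\zeta|=1$ in place of each $K_j$. We get a compact surface $\Sigma_G$ with $k+3$ boundary circles. Each circle has an angular coordinate, given by $\phi_i$ or by $\zeta$. By Lemma~\ref{lc}, $\Sigma_G$ maps continuously to the sphere. The legs and the rays $S_j$ form a finite graph in $\Sigma_G$, in which $S_j$ ends at $\zeta=1$ by \eqref{tail}. Cutting along this graph gives a closed disk with interior $\Omega_G$.

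An orientation preserving homeomorphism $\Sigma_F\to\Sigma_N$ is {\it admissible} if it maps each edge to the corresponding edge, and each boundary circle to the corresponding circle by the identity in angular coordinates. It then induces a homeomorphism $S^2\to\Ch$ which is the identity in the charts $\phi_i$ on $D_i$ and $\xi_j$ on $K_j$. We call this homeomorphism admissible too. It maps $T_F$ onto $T_N$. Its restriction to $Z_F$ is always the same map, and is conformal on the interior.

\begin{lem}\label{lift}
Admissible homeomorphisms exist, and any two are isotopic through admissible homeomorphisms. If $h$ is admissible, there is a unique admissible $h'$ with $N\circ h'=h\circ F$.
\end{lem}

\begin{proof}
By Lemma~\ref{monodromy}, $\ell_3$ lies on the same side of $C$ as $\omega$. The label of that side is the first digit of $t$. So the legs have the same cyclic order at $o$ for $F$ and for $N$. The edges also meet the boundary circles at the same angles. Hence the two cut-open disks have the same edges and boundary arcs, in the same order. Choose homeomorphisms between corresponding edges and extend over the disks. The result is admissible. Two admissible maps are joined by sliding along the edges and then applying Alexander's trick in the disk.

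Let $h$ be admissible. It matches the critical values and the legs of $F$ with those of $N$. Both maps have $p_1=p_2\ne p_3$, so by Lemma~\ref{monodromy} it matches their monodromies. Therefore there is a unique homeomorphism $h'$ with $N\circ h'=h\circ F$ and $h'(o)=o$. We check that it is admissible.

By uniqueness of path lifting, $h'$ maps legs to legs. On $D_i$ it is $z\mapsto\pm z$ in B\"ottcher coordinates, and the sign is $+$ because the leg is preserved. So it maps $S_j$ to $S_j$, by path lifting again. It therefore maps $K_j$, the component of the preimage of $K_{j+1}$ on which $S_j$ lands, to $K_j$.

For $1\le j<k$, the expression of $h'$ near $K_j$ is that of $h$ near $K_{j+1}$. So it is the identity on $K_j$ and on its circle. Near $K_k$, the map $h'$ is a lift of $h$ under $Q_c$. It thus extends to the circle as $\zeta\mapsto\pm\zeta$, and the sign is $+$ because $S_k$ ends at $\zeta=1$. So $h'$ is the identity on $J(Q_c)$. On each component of the interior of $K(Q_c)$ it is $z\mapsto\pm z$, and the sign is $+$ by continuity at the boundary.
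\end{proof}

Choose an admissible $h_0$, and an isotopy $(h_s)_{0\le s\le1}$ of admissible maps from $h_0$ to $h_1=h_0'$. Put $h_{s+1}=h_s'$. By homotopy lifting, $(h_s)_{s\ge0}$ is a continuous path of admissible maps, and
\begin{equation}\label{iterate}
N^n\circ h_s=h_{s-n}\circ F^n\qquad(s\ge n).
\end{equation}
So for $s\ge n$ the map $h_s$ sends each tile $X$ of depth $n$ of $F$ onto a tile $X'$ of depth $n$ of $N$. By continuity, $X'$ does not depend on $s$.

Let $Y_n$ be the union of the closures of the tiles of depth $n$ of $F$. Its complement is the preimage under $F^n$ of the interior of $T_F$, which is the interior of $Z_F$. For $x\notin Y_n$ and $s\geq n$, the point $h_s(x)$ moves continuously in the finite set $N^{-n}(h_0(F^n(x)))$. Hence $h_s(x)=h_n(x)$.

\begin{prop}\label{semi}
The maps $h_n$ converge uniformly to a continuous surjection $h\colon S^2\to\Ch$ with $N\circ h=h\circ F$. For every tile $X$ we have $h(\ol X)\subset\ol{X'}$. Outside $Y_n$, the map $h$ equals $h_n$ and is conformal.
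\end{prop}

\begin{proof}
For $s\ge n$, the distance between $h_s$ and $h_n$ is at most the largest diameter of a tile of depth $n$ of $N$. This tends to $0$ by Lemma~\ref{tiles}. Conformality follows from \eqref{iterate} with $s=n$, since $h_0$ is conformal on the interior of $Z_F$. The other properties pass to the limit.
\end{proof}

\section{Ray equivalence}

A {\it nest} is a decreasing sequence $(X_n)$ of tiles of $F$, where $X_n$ has depth $n$.

\begin{lem}\label{nests}
For every nest, $\bigcap\ol{X_n}$ is one of the arcs $L_\theta$. Every $L_\theta$ is obtained in this way.
\end{lem}

\begin{proof}
Outside $K(f)\cup K(g)$, the set $T_F$ consists only of the open arc $L_{\theta_0}$. So the part of $X_n$ outside $K(f)\cup K(g)$ is the union of the open arcs $L_\theta$, $\theta\in I_n$, where $I_n$ is one of the $3^n$ components of $\{\theta\mid 3^n\theta\ne\theta_0\}$. This is a bijection between tiles and intervals which respects inclusion. Every angle is the intersection of the closures of some nested sequence of such intervals.

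Given a nest, let $\{\theta\}=\bigcap\ol{I_n}$. Then $\bigcap\ol{X_n}$ contains $L_\theta$, and coincides with it outside $K(f)\cup K(g)$. The part of $X_n$ where the Green function of $K(f)$ is less than $3^{-n}$ is a tile of depth $n$ of $f$. By Lemma~\ref{tiles}, $\bigcap\ol{X_n}$ meets $K(f)$ in a single point, which must be the end of $L_\theta$. The same holds for $K(g)$.
\end{proof}

\begin{prop}\label{fibers}
For $x,y\in S^2$, we have $h(x)=h(y)$ if and only if $x\sim_r y$.
\end{prop}

\begin{proof}
Write $L_\theta=\bigcap\ol{X_n}$. Then $h(L_\theta)\subset\ol{X_n'}$ for all $n$, so $h(L_\theta)$ is a point by Lemma~\ref{tiles}. Thus $x\sim_r y$ implies $h(x)=h(y)$.

Conversely, let $h(x)=h(y)$. Recall that $h(Y_n)\subset h_n(Y_n)$, and that $h$ equals the homeomorphism $h_n$ outside $Y_n$. So if one of the two points lies outside some $Y_n$, the other does too, and $x=y$.

Otherwise, by K\"onig's lemma, there are nests $(X_n)$ and $(U_n)$ with $x\in\ol{X_n}$ and $y\in\ol{U_n}$ for all $n$. The closures of $X_n'$ and $U_n'$ both contain $h(x)$. Applying $h_n^{-1}$, we see that $\ol{X_n}$ meets $\ol{U_n}$ for all $n$. By compactness, $\bigcap\ol{X_n}$ meets $\bigcap\ol{U_n}$. By Lemma~\ref{nests} these are two of the arcs $L_\theta$, so $x\sim_r y$.
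\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{formal}, the formal mating $F$ of $f_a$ and $f_\dbas$ is of some type $(t,c)$. Proposition~\ref{exists} gives a cubic Newton map $N$ of that type, and Proposition~\ref{semi} gives a semi-conjugacy $h$ from $F$ onto $N$. Let $\psi$ be the restriction of $h$ to $K(f)\sqcup K(g)$.

By Proposition~\ref{fibers}, $\psi$ identifies two points exactly when they are ray equivalent. It is onto, because $h$ is onto and every point of $S^2$ is equivalent to a point of $K(f)\sqcup K(g)$. An interior point of $K(f)$ or $K(g)$ lies on no arc $L_\theta$. By Lemma~\ref{nests} and K\"onig's lemma it lies outside some $Y_n$, so $\psi$ is conformal near it. Hence $\psi$ satisfies Definition~\ref{d:mating}.
\end{proof}

\begin{rmk}
The proof shows that {\it every} cubic Newton map of type $(t,c)$ is a conformal mating of $f_a$ and $f_\dbas$. This includes the map $\mathcal N(a)$ of \cite{AR}, which has the same internal angle and the same straightening as $f_a$ by construction.
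\end{rmk}

\end{document}
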